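\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\widetilde M}
\newcommand{\F}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\HK}{\mathfrak H_K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[Spectral gaps via norm resolvent convergence]
{Spectral gaps for strong periodic magnetic fields via norm resolvent convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Kordyukov's theorems on the
spectral gaps and spectral projections of a semiclassical Schr\"odinger
operator whose periodic magnetic field has isolated zeros of a fixed
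order. Both follow from one estimate: after rescaling, the operator
converges in the norm resolvent sense to a direct sum of model operators.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\M$ be the universal cover of a closed connected oriented Riemannian
manifold of dimension $n\geq2$. Denote by $g$ the lifted metric and by
$\Gamma$ the group of deck transformations. Fix a smooth real $1$-form
$\bA$ on $\M$ whose magnetic field $\bB=d\bA$ is $\Gamma$-invariant. We
study the operator
\[
H^h=(ih\,d+\bA)^*(ih\,d+\bA)
\]
in $L^2(\M)$ as $h\to0$. Throughout, the zero set $Z$ of $\bB$ is
nonempty, and there is an integer $k\geq1$ such that, near each $z\in Z$,
\begin{equation}\label{e:hyp}
C^{-1}d(x,z)^k\leq|\bB(x)|\leq C\,d(x,z)^k .
\end{equation}

The set $Z$ then consists of finitely many orbits, say $N$. Keeping only
the leading Taylor terms of $g$ and $\bB$ at one point of each orbit gives
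the \emph{model operator} $K^h$ in $\HK=L^2(\R^n)^N$; see
Section~\ref{s:model}. It is unitarily equivalent to
$h^{\frac{2k+2}{k+2}}K$, where $K=K^1$ has compact resolvent. Let
$\lambda_1<\lambda_2<\dots$ be the distinct eigenvalues of $K$, so that
$\lambda_m\to\infty$. The following is the main theorem of \cite{Ko}.

\begin{theorem}[Kordyukov]\label{t:gaps}
If $\lambda_m<a<b<\lambda_{m+1}$, then for all sufficiently small $h>0$
\[
\spec H^h\cap\bigl[ah^{\frac{2k+2}{k+2}},\,bh^{\frac{2k+2}{k+2}}\bigr]
=\emptyset .
\]
The number of gaps in $\spec H^h$ tends to infinity as $h\to0$.
\end{theorem}

The same paper compares the spectral projections
$E^h(\lambda)=\one_{(-\infty,\lambda]}(H^h)$ and
$E^0(\lambda)=\one_{(-\infty,\lambda]}(K^h)$. Let $\sigma$ be the
multiplier of the magnetic translations (Section~\ref{s:translations}),
and let
\[
\fA=C^*_r(\Gamma,\bar\sigma)\otimes\mathcal K(\HK),
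\]
acting in $\ell^2(\Gamma)\otimes\HK$; here $\mathcal K$ denotes the compact
operators. Projections $p,q\in\fA$ are \emph{Murray--von Neumann
equivalent} if $p=v^*v$ and $q=vv^*$ for some $v\in\fA$.

\begin{theorem}[Kordyukov]\label{t:proj}
Let $\lambda\in\R\setminus\spec K$. For all sufficiently small $h>0$ there
is a $(\Gamma,\sigma)$-equivariant unitary
$U:L^2(\M)\to\ell^2(\Gamma)\otimes\HK$ such that
$UE^h(h^{\frac{2k+2}{k+2}}\lambda)U^*$ and
$\id\otimes E^0(h^{\frac{2k+2}{k+2}}\lambda)$ belong to $\fA$ and are
Murray--von Neumann equivalent in $\fA$.
\end{theorem}

The proof in \cite{Ko} rests on two outside results. One is the abstract
comparison theorem of Kordyukov, Mathai and Shubin \cite{KMS}, set in a
$C^*$-algebra with a semifinite trace. The other is a pair of lower bounds
of Helffer and Mohamed \cite[Theorems 4.4 and 4.5]{HM96}.
Theorem~\ref{t:gaps} can also be obtained by combining the eigenvalue
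asymptotics \cite[Theorem 2.5]{HM96} with the exponential localization
theorem of Helffer and Kordyukov \cite{HK}. The latter applies to more
general wells, and is proved with Agmon estimates and an approximate
resolvent. For electric wells, Kordyukov and Manuilov \cite{KM} used that
method to prove an analogue of Theorem~\ref{t:proj}, by showing that the
two projections are close in norm.

For fields that vanish on a periodic array of compact sets with interior,
Hempel and Herbst \cite{HH} had found a more direct source of gaps: norm
resolvent convergence to a Dirichlet Laplacian. As is pointed out in
\cite{Ko}, their argument does not cover isolated zeros. We show that norm
resolvent convergence holds here too, once the zeros are magnified.

\begin{theorem}\label{t:nrc}
There are $(\Gamma,\sigma)$-equivariant unitaries
$U=U_h:L^2(\M)\to\ell^2(\Gamma)\otimes\HK$ such that
\[
\bigl\|U\bigl(h^{-\frac{2k+2}{k+2}}H^h+1\bigr)^{-1}U^*
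-\id\otimes(K+1)^{-1}\bigr\|\to0,\qquad h\to0 .
\]
\end{theorem}

The proof has two ingredients. A single integration by parts shows that,
for both operators, states of bounded energy live near the zeros. Near the
zeros the two quadratic forms almost agree, by Taylor's formula.
Theorem~\ref{t:gaps} follows because bounded self-adjoint operators that
are close have close spectra. Theorem~\ref{t:proj} follows because close
projections are equivalent. No result of \cite{Ko,KMS,HM96,HK} is used,
and the proof of Theorem~\ref{t:gaps} needs no operator algebras, traces,
IMS formula or exponential weights.

The individual devices are known. The integration by parts in
Lemma~\ref{l:lower} is a Riemannian form of an argument from the theory of
magnetic bottles; see Iwatsuka \cite{Iw}, Helffer and Mohamed \cite{HM88},
and Kondratiev and Shubin \cite[Section 5]{KS}. The passage from forms to
resolvents through an identification operator is the mechanism of Post's
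quasi-unitary equivalence \cite{Po}; see also \cite{PZ}. The model operator
comes from \cite{HM96,Ko}, and the decomposition over $\Gamma$ from
\cite{KMS}. Lemma~\ref{l:algebra} is a standard fact (compare \cite{KMS}),
which we prove by the method of Combes and Thomas \cite{CT}.

Section~\ref{s:lower} contains the lower bound. In Section~\ref{s:model} we
define the model operator and rescale $H^h$.
Section~\ref{s:translations} treats the magnetic translations, and the three
theorems are proved in Section~\ref{s:proofs}.

\section{A general lower bound for magnetic Laplacians}\label{s:lower}

Let $\alpha$ be a smooth real $1$-form on a complete Riemannian
$n$-manifold $W$. Put
\[
D=d-i\alpha,\qquad \beta=d\alpha,\qquad \|u\|_1^2=\|u\|^2+\|Du\|^2 .
\]
We use the standard fact that $D^*D$ is essentially self-adjoint on
$C_c^\infty(W)$ \cite{Sh}. Equivalently, $(D^*D+1)C_c^\infty(W)$ is dense
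in $L^2(W)$. Since $\|u\|_1^2=((D^*D+1)u,u)$, we also have
\begin{equation}\label{e:graph}
\|u\|_1\leq\|(D^*D+1)u\|,\qquad u\in C_c^\infty(W).
\end{equation}

\begin{lemma}\label{l:lower}
If $|\nabla\beta|\leq C_0(1+|\beta|)$ on $W$, then
\[
\int_W|\beta|\,|u|^2\leq C\|u\|_1^2,\qquad u\in C_c^\infty(W),
\]
where $C$ depends only on $n$ and $C_0$.
\end{lemma}

\begin{proof}
Put $w=(1+|\beta|^2)^{1/2}$ and $\omega=\beta/w$. Then $|\omega|\leq1$ and
$|\nabla\omega|\leq2|\nabla\beta|/w\leq4C_0$. Take the $L^2$ inner product
of $\omega$ with the identity
\[
i|u|^2\beta=\overline{Du}\wedge Du-d(\bar u\,Du)
\]
and integrate by parts. This gives
\[
\int_W\frac{|\beta|^2}{w}|u|^2
\leq\int_W\bigl(|\overline{Du}\wedge Du|+|d^*\omega|\,|u|\,|Du|\bigr)
\leq C\|u\|_1^2 .
\]
It remains to note that $|\beta|\leq w\leq1+|\beta|^2/w$.
\end{proof}

\section{The model operator and the rescaling}\label{s:model}

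From now on $h$ is small, all constants are independent of $h$, and
\[
\eps=h^{\frac1{k+2}} .
\]
Let $\bar x_1,\dots,\bar x_N$ represent the orbits of $Z$. Fix a relatively
compact fundamental domain $\F$ containing these points in its interior.

Near $\bar x_j$ choose coordinates $X$, centered at $\bar x_j$, in which
$g(0)=I$ and $\det g\equiv1$. (Given coordinates with $g(0)=I$, replace
$X_1$ by $\int_0^{X_1}\sqrt{\det g}\,dX_1$.) By \eqref{e:hyp},
\[
\bB=\bB^0_j+O(|X|^{k+1}),\qquad |\bB^0_j(X)|\geq c|X|^k,
\]
where $\bB_j^0$ is a closed $2$-form whose coefficients are homogeneous
polynomials of degree $k$. The Poincar\'e lemma provides the primitive
$\int_0^1t\,\bB_{tX}(X,\cdot)\,dt$ of $\bB$. Hence, for a smooth real
function $\theta_j$ defined near $\bar x_j$,
\begin{equation}\label{e:taylor}
\bA=d\theta_j+\bA^0_j+O(|X|^{k+2}),\qquad
\bA^0_j=\tfrac1{k+2}\,\bB^0_j(X,\cdot),\qquad d\bA_j^0=\bB_j^0 .
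\end{equation}
The model operator is
\[
K^h=\bigoplus_{j=1}^N(ih\,d+\bA^0_j)^*(ih\,d+\bA^0_j)
\quad\text{in }\HK=L^2(\R^n)^N,
\]
with the Euclidean metric on $\R^n$. The form $\bB_j^0$ is intrinsically
defined on $T_{\bar x_j}\M$, so other coordinates and gauges, such as those
of \cite{Ko}, give unitarily equivalent operators. Since $\bA^0_j$ is
homogeneous of degree $k+1$, the dilation $X=\eps Y$ turns $K^h$ into
$\eps^{2k+2}K$.

The two operators that we shall compare are
\[
L=\eps^{-2k-2}H^h\qquad\text{and}\qquad L_0=\id\otimes K .
\]
Both are of the type considered in Section~\ref{s:lower}.

First, $L=D^*D$ with $D=d-i\bA/h$, provided that $\M$ carries the metric
$g_\eps=\eps^{-2}g$. We use this metric from now on, unless stated
otherwise; it changes the $L^2$ norm of functions only by a constant
factor. Let $\rho$ be the $g_\eps$-distance to $Z$.

Second, $\ell^2(\Gamma)\otimes\HK=L^2(M_0)$, where $M_0$ is the disjoint
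union of copies of $\R^n$ indexed by
$(\gamma,j)\in\Gamma\times\{1,\dots,N\}$. Then $L_0=D_0^*D_0$, with
$D_0=d-i\bA^0_j$ on the copy $(\gamma,j)$. On $M_0$ we write $Y$ for the
coordinates and put $\rho=|Y|$.

In both cases the field $\beta$ satisfies
\[
|\beta|\geq c\rho^k,\qquad|\nabla\beta|\leq C\rho^{k-1}.
\]
On $M_0$ this follows from homogeneity. On $\M$, the hypothesis
\eqref{e:hyp}, Taylor's formula and periodicity give
$|\bB|_g\geq c(\eps\rho)^k$ and $|\nabla\bB|_g\leq C(\eps\rho)^{k-1}$,
while $|\beta|=\eps^{-k}|\bB|_g$ and
$|\nabla\beta|=\eps^{1-k}|\nabla\bB|_g$. As $\rho^{k-1}\leq1+\rho^k$,
Lemma~\ref{l:lower} applies with $C_0$ independent of $h$. Thus
\begin{equation}\label{e:conf}
\int\rho^k|u|^2\leq C\|u\|_1^2\qquad
\text{for }u\in C_c^\infty(\M)\text{ and for }u\in C_c^\infty(M_0).
\end{equation}
In particular, on each copy of $\R^n$ the set $\{\|u\|_1\leq1\}$ has
uniformly small tails and is bounded in $H^1_{\rm loc}$. By Rellich's
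theorem, $K$ has compact resolvent.

We write $S=(L+1)^{-1}$ and $S_0=(L_0+1)^{-1}$.

\section{Magnetic translations and the twisted group algebra}
\label{s:translations}

Since $\M$ is simply connected, there are real functions $\psi_\gamma$ with
$d\psi_\gamma=\bA-(\gamma^{-1})^*\bA$ and $\psi_e=0$. The magnetic
translations $T_\gamma=e^{i\psi_\gamma/h}(\gamma^{-1})^*$ are unitary and
commute with $D$. They satisfy
$T_\gamma T_{\gamma'}=\sigma(\gamma,\gamma')T_{\gamma\gamma'}$ with
constants $\sigma(\gamma,\gamma')\in U(1)$. Define a unitary operator
\[
\bU:L^2(\M)\to\ell^2(\Gamma)\otimes L^2(\F),\qquad
\bU u=\sum_{\gamma\in\Gamma}\delta_\gamma\otimes(T_\gamma u)|_\F .
\]
For any unitary $V:L^2(\F)\to\HK$, the unitary
\begin{equation}\label{e:U}
U=(\id\otimes V)\,\bU
\end{equation}
is \emph{$(\Gamma,\sigma)$-equivariant}. This means that
$UT_\gamma=(T^R_\gamma\otimes\id)U$, where
$T^R_\gamma f(y)=\sigma(y,\gamma)f(y\gamma)$.

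The rest of this section is needed only for Theorem~\ref{t:proj}. By
definition, $C^*_r(\Gamma,\bar\sigma)$ is the $C^*$-algebra generated by
the unitaries $T^L_\gamma\delta_y=\bar\sigma(\gamma,y)\delta_{\gamma y}$ in
$\ell^2(\Gamma)$.

\begin{lemma}\label{l:algebra}
If $h$ is small and $U$ has the form \eqref{e:U}, then $USU^*\in\fA$.
\end{lemma}

\begin{proof}
We have $\bU^*(\delta_y\otimes f)=T_y^*f$ and
$T_{\gamma y}T_y^*=\bar\sigma(\gamma,y)T_\gamma$. Since $S$ commutes with
the magnetic translations, it follows that, entry by entry,
\[
\bU S\bU^*=\sum_{\gamma\in\Gamma}T^L_\gamma\otimes S_\gamma,\qquad
S_\gamma=\one_\F\,S\,\one_{\gamma\F}\,T_\gamma .
\]
Each $S_\gamma$ is compact by Rellich's theorem, so it suffices to show
that $\sum\|S_\gamma\|<\infty$.

Let $\psi$ be a bounded real Lipschitz function with $|d\psi|\leq\frac12$.
For $u\in C_c^\infty(\M)$,
\begin{align*}
\operatorname{Re}\,((L+1)u,e^{2\psi}u)
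&=\|e^\psi u\|^2+\|e^\psi Du\|^2
+2\operatorname{Re}\,(e^\psi Du,e^\psi u\,d\psi)\\
&\geq\tfrac34\|e^\psi u\|^2 .
\end{align*}
Hence $\|e^\psi Se^{-\psi}\|\leq\frac43$. Let $d_g$ be the distance of the
original metric, and $d_\gamma=d_g(\F,\gamma\F)$. The choice
$\psi=\min\{d_g(\cdot,\gamma\F),d_\gamma\}/(2\eps)$ yields
$\|S_\gamma\|\leq\frac43e^{-d_\gamma/(2\eps)}$. The volume of balls in
$(\M,g)$ grows at most exponentially, so
$\#\{\gamma:d_\gamma\leq t\}\leq Ce^{Ct}$. Therefore the series converges
when $\eps$ is small.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:nrc}]
Put $\delta=\eps^{1/(k+3)}$. Near $\bar x_j$ use the coordinates
$Y=X/\eps$, and let $\Omega_j=\{|Y|<2/\delta\}$. These balls shrink to the
points $\bar x_j$, so for small $h$ they are disjoint and lie in $\F$. On
$\Omega_j$ the volume element of $g_\eps$ is $dY$. Since
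$\eps|Y|^{k+2}=O(\delta)$ there, \eqref{e:taylor} gives, in the coordinates
$Y$,
\begin{equation}\label{e:close}
g_\eps=I+O(\delta),\qquad (\bA-d\theta_j)/h=\bA^0_j(Y)+O(\delta).
\end{equation}

For $u\in L^2(\Omega_j)$ let $Vu$ be $e^{-i\theta_j/h}u$, regarded as a
function of $Y$ on the $j$-th copy of $\R^n$. This is an isometry of
$\bigoplus_jL^2(\Omega_j)$ into $\HK$. Its domain and range both have
infinite codimension, so it extends to a unitary $V:L^2(\F)\to\HK$. Any
extension will do. Define $U$ by \eqref{e:U}.

Fix $\phi\in C_c^\infty(\{|Y|<2\})$ with $0\leq\phi\leq1$ and $\phi=1$ for
$|Y|\leq1$. On $M_0$ put $\chi=\phi(\delta Y)$. On $\M$ let $\chi$ be the
periodic function that equals $\phi(\delta Y)$ on each $\Omega_j$ and
vanishes on the rest of $\F$. Then $U\chi=\chi U$; call this operator $J$.
We have
\begin{equation}\label{e:split}
US-S_0U=U(1-\chi)S-S_0(1-\chi)U+(JS-S_0J).
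\end{equation}
On both manifolds $\rho\geq c/\delta$ wherever $\chi\neq1$. By
\eqref{e:conf} and \eqref{e:graph}, the operators $(1-\chi)S$ and
$(1-\chi)S_0$ have norm $O(\delta^{k/2})$. So do, therefore, the first two
terms on the right of \eqref{e:split}.

For the third term, take $u\in C_c^\infty(\M)$ and $f\in C_c^\infty(M_0)$.
The functions $Ju$ and $J^*f$ are again smooth and compactly supported, and
\begin{equation}\label{e:forms}
\bigl((JS-S_0J)(L+1)u,\,(L_0+1)f\bigr)=(D_0Ju,D_0f)-(Du,DJ^*f).
\end{equation}
The right side is a sum over the pairs $(\gamma,j)$. For a fixed pair, let
$u'=e^{-i\theta_j/h}T_\gamma u$ on $\Omega_j$, and let $f'$ be the
$(\gamma,j)$ component of $f$. The corresponding summand is
\[
\int_{|Y|<2/\delta}\Bigl(\langle D_0(\chi u'),D_0f'\rangle
-\langle D'u',D'(\chi f')\rangle_{g_\eps}\Bigr)\,dY,
\]
where $D'=d-i(\bA-d\theta_j)/h$. By \eqref{e:close} and the bound
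$|d\chi|\leq C\delta$,
\[
D_0(\chi u')=\chi D'u'+O(\delta|u'|),\qquad
D'(\chi f')=\chi D_0f'+O(\delta|f'|).
\]
Since also $g_\eps=I+O(\delta)$, both terms of the integrand equal
$\chi\langle D'u',D_0f'\rangle$ up to an error of at most
$C\delta(|u'|+|D'u'|)(|f'|+|D_0f'|)$. The main terms cancel. Integrate, sum
over $(\gamma,j)$, and use the Cauchy--Schwarz inequality and
\eqref{e:graph}. This bounds the modulus of \eqref{e:forms} by
\[
C\delta\|u\|_1\|f\|_1\leq C\delta\,\|(L+1)u\|\,\|(L_0+1)f\| .
\]
The vectors $(L+1)u$ and $(L_0+1)f$ range over dense subspaces, so
$\|JS-S_0J\|\leq C\delta$. Altogether,
$\|USU^*-S_0\|=O(\delta^{1/2})\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gaps}]
The Hausdorff distance between the spectra of two bounded self-adjoint
operators is at most the norm of their difference. By Theorem~\ref{t:nrc},
$\spec S$ therefore converges to
\[
\spec S_0=\{0\}\cup\{(1+\lambda_m)^{-1}:m\geq1\}.
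\]
The compact interval $[(1+b)^{-1},(1+a)^{-1}]$ is disjoint from this set,
hence from $\spec S$ for small $h$. This says that
$[a,b]\cap\spec L=\emptyset$, which is the first assertion. The same
convergence shows that each $\lambda_m$ is a limit of points of $\spec L$.
So, for each $m$ and all small $h$, the spectrum of $L$ has points on both
sides of $[a,b]$, and different $m$ give different gaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:proj}]
For $\lambda<0$ both projections vanish, so let $\lambda\geq0$. Take $U$
from the proof of Theorem~\ref{t:nrc}. Choose a compact interval $I$ that
contains $(1+\lambda)^{-1}$ in its interior and is disjoint from
$\spec S_0$. For small $h$ it is also disjoint from $\spec S$. Let $F$ be a
continuous function equal to $0$ on the left of $I$ and to $1$ on the right
of $I$. Then
\begin{align*}
p&=F(USU^*)=UE^h(h^{\frac{2k+2}{k+2}}\lambda)U^*,\\
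q&=F(S_0)=\id\otimes\one_{(-\infty,\lambda]}(K).
\end{align*}
We have $USU^*\in\fA$ by Lemma~\ref{l:algebra}, and $S_0\in\fA$ because $K$
has compact resolvent. Since $F(0)=0$, both $p$ and $q$ belong to $\fA$.
Theorem~\ref{t:nrc} and polynomial approximation of $F$ on $[0,1]$ give
$\|p-q\|\to0$.

Once $\|p-q\|<1$, the element $pqp$ is invertible in $p\fA p$, and $qpq$ is
invertible in $q\fA q$. Then $v=q(pqp)^{-1/2}\in\fA$ satisfies $v^*v=p$ and
has the same range as $q$, so $vv^*=q$. Finally,
$\one_{(-\infty,\lambda]}(K)$ and $E^0(h^{\frac{2k+2}{k+2}}\lambda)$ have
the same finite rank. Hence $q$ is equivalent in $\fA$ to
$\id\otimes E^0(h^{\frac{2k+2}{k+2}}\lambda)$, and the theorem follows.

The conclusion holds in fact for every $U$ of the form \eqref{e:U}, which
includes the unitaries used in \cite{Ko}. Indeed, a change of $V$
conjugates $p$ by a unitary $\id\otimes Q$, and the element
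$(\id\otimes Q)p\in\fA$ makes $p$ equivalent to this conjugate.
\end{proof}

\end{document}
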